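\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\uA}{\underline A}
\newcommand{\oA}{\overline A}
\DeclareMathOperator{\capa}{cap}

\title{A short proof of the continuity of the dimension of harmonic measure
on non-homogeneous Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Batakis: the dimension of the harmonic
measure of a $4$-corner Cantor set depends uniformly continuously on the
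sequence of its contraction ratios. Harnack's inequality and the concavity of
entropy show that the entropy of $p$ consecutive generations is independent of
the earlier ones, up to an error bounded independently of $p$. The theorem then
follows from the law of large numbers and compactness.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of
\cite{Ba06}, which describes how the dimension of harmonic measure responds to a
perturbation of a Cantor set that need not be self-similar. We first fix the
notion of dimension and the family of sets.

\begin{Definition}
For a Borel probability measure $\mu$ on the plane, put
\[
\dim_*\mu=\inf\{\dim_{\mathcal H}E\;;\;\mu(E)>0\},\qquad
\dim^*\mu=\inf\{\dim_{\mathcal H}E\;;\;\mu(E)=1\},
\]
where $E$ runs over Borel sets and $\dim_{\mathcal H}$ is Hausdorff dimension.
When the two numbers agree we say that $\mu$ is \emph{exact} and write $\dim\mu$
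for their value.
\end{Definition}

Fix $0<\uA\le\oA<\frac12$ and let $\A=[\uA,\oA]^{\N}$. Given
$a=(a_n)_{n\ge1}\in\A$, put $\ell_0=1$ and $\ell_n=a_1\cdots a_n$. Generation
$0$ consists of the square $Q=[0,1]^2$. Generation $n$ is obtained by keeping,
in each square of generation $n-1$, the four corner squares of side $\ell_n$.
The points that survive all the steps form the Cantor set $\K_a$. We write
$\omega_a$ for the harmonic measure of its complement with pole at infinity.
Another pole would give an equivalent measure, hence the same dimensions.

For constant sequences, the study of $\dim\omega_a$ goes back to Carleson
\cite{Ca} and to Makarov and Volberg \cite{MV}, and it relies on ergodic theory.
Batakis proved that $\dim\omega_a<\dim_{\mathcal H}\K_a$ for all $a\in\A$
\cite{Ba96}, that $a\mapsto\dim\omega_a$ is continuous at constant sequences
\cite{Ba00}, and finally the theorem below \cite{Ba06}. The first of these
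results was extended to more general sets by Batakis and Zdunik \cite{BZ}.
Continuity was extended to non-autonomous conformal systems by Batakis and
Havard \cite{BH}.

\begin{Theorem}[Batakis]\label{main}
The measures $\omega_a$, $a\in\A$, are exact. For every $\epsilon>0$ there is
$\delta=\delta(\epsilon,\uA,\oA)>0$ such that any $a,a'\in\A$ with
$|a_n-a_n'|<\delta$ for all $n$ satisfy
$|\dim\omega_a-\dim\omega_{a'}|<\epsilon$.
\end{Theorem}

The proof in \cite{Ba06} has three substantial ingredients. The first is an
estimate showing that the conditional probabilities of $\omega_a$ forget the
remote past exponentially fast. The second is a perturbation theorem for these
probabilities, uniform over all generations, which is taken from \cite{Ba00}.
The third is an iteration showing that the conditional entropy of $p$
generations varies by $o(p)$ as the past varies. The proof in \cite{BH} develops
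the same scheme in an abstract setting.

We need neither of the first two ingredients, and the third becomes a one-step
induction that gives $O(1)$ in place of $o(p)$. The reason is that every
conditional measure is a mixture of a fixed proportion of a harmonic measure and
of a remainder, and that \emph{the conditional measures of the remainder are
again of the same kind} (Lemma~\ref{split}). Entropy is affine up to $\log2$, so
the common part cancels when two entropies are compared
(Lemma~\ref{key}). After this, the only perturbation result required is the weak
continuity of $a\mapsto\omega_a$.

\begin{Remark}
Several ideas below are borrowed. Applying the martingale law of large numbers
to blocks of generations, and estimating the oscillation of the entropies
recursively, come from \cite{Ba06}. The class of functions in
Section~\ref{estimates}, and their comparison with the Green function by
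Harnack's inequality, appear in \cite[Section 6]{BZ}, in the tradition of
\cite{Ca,MV}. A weak continuity statement like Lemma~\ref{weak} is proved,
differently, in \cite[Section 7]{BZ}. Splitting off a common part is Doeblin's
device from the theory of Markov chains. Our contribution is Lemma~\ref{key} and
the resulting shortcut. Only textbook results are used without proof.
\end{Remark}

\section{Notation and preliminary results}

Let $\Sigma=\{1,2,3,4\}^{\N}$. We give $\Sigma$ and $\A$ the product topologies,
for which both are compact, and we write $\sigma a=(a_2,a_3,\dots)$. Let $\F_n$
be the set of words of length $n$, identified with cylinders of $\Sigma$. We
write $IJ$ for concatenation, and $I_n(x)$ for the element of $\F_n$ containing
$x$. If $\mu$ is a probability measure on $\Sigma$ and $\mu(I)>0$, the
\emph{conditional measure} $\mu^I$ on $\Sigma$ is defined by
$\mu^I(J)=\mu(IJ)/\mu(I)$.

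Let $e_1,\dots,e_4\in\C$ be the corners of $Q$. The coding map
\[
\pi_a(x)=\sum_{n\ge1}(\ell_{n-1}-\ell_n)\,e_{x_n}
\]
is a homeomorphism from $\Sigma$ onto $\K_a$, and we use it to identify measures
on $\K_a$ with measures on $\Sigma$. The series converges uniformly, so
$\pi_a(x)$ is jointly continuous in $(a,x)$. Put $r=1-2\oA$. If $x$ and $y$
first differ at the $n$th place, then
\begin{equation}\label{dist}
r\,\ell_{n-1}\le|\pi_a(x)-\pi_a(y)|\le\sqrt2\,\ell_{n-1}.
\end{equation}

\subsection{Dimension of measures}

For a compactly supported probability measure $\mu$, the numbers $\dim_*\mu$ and
$\dim^*\mu$ are the essential infimum and the essential supremum, with respect
to $\mu$, of the lower local dimension
$\liminf_{t\to0}\log\mu(B(z,t))/\log t$; see \cite[Section 10.1]{Fa}. For
$z=\pi_a(x)$, (\ref{dist}) gives
\[
\K_a\cap B(z,r\ell_n)\subset\pi_a(I_n(x))\subset B(z,2\ell_n).
\]
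Since $\ell_{n+p}\ge\uA^p\ell_n$, it follows that for every fixed $p\ge1$ the
lower local dimension of $\omega_a$ at $z$ equals
\begin{equation}\label{local}
\liminf_{n\to\infty}\frac{\log\omega_a(I_{np}(x))}{\log\ell_{np}}.
\end{equation}

\subsection{Estimates of the harmonic measure}\label{estimates}

We use two classical facts about a compact set $K\subset\C$ with connected
complement and positive logarithmic capacity; see \cite[Chapters 3--5]{Ra} and
\cite[Chapter III]{Ts}.
\begin{itemize}
\item The harmonic measure $\omega$ at infinity is the unique probability
measure $\mu$ on $K$ minimizing $\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)$. The
minimum is $-\log\capa K$.
\item If $\capa(K\cap\overline B(z,t))/t$ is bounded below by a positive
constant for $z\in K$ and $0<t\le1$, then $K$ is regular, by Wiener's criterion.
The Green function $g$ with pole at infinity, extended by $0$ on $K$, is then
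continuous on $\C$, positive and harmonic off $K$, and $\Delta g=2\pi\omega$.
\end{itemize}
For $x,y\in\Sigma$ and a probability measure $\mu$ on $\Sigma$, put
\[
k_a(x,y)=\log\frac2{|\pi_a(x)-\pi_a(y)|},\qquad
\mathcal E_a(\mu)=\iint k_a\,d\mu\,d\mu .
\]
By (\ref{dist}) and $\uA^n\le\ell_n\le2^{-n}$, there is $C=C(\uA,\oA)$ such that
\begin{equation}\label{kernel}
n/3\le k_a(x,y)\le Cn\qquad
\text{if $x$ and $y$ first differ at the $n$th place.}
\end{equation}
The uniform measure on $\Sigma$ therefore has energy at most
$3C\sum_n n4^{-n}$, so $\inf_{a\in\A}\capa\K_a>0$. The disc
$B(z,2\ell_n)$, $z\in\K_a$, contains a subset of $\K_a$ that is a copy of
$\K_{\sigma^na}$ scaled by $\ell_n$, and $\ell_{n+1}\ge\uA\ell_n$. Hence both
facts apply to $\K_a$. We denote its Green function by $g_a$.

\begin{Lemma}\label{weak}
For every cylinder $I$, the function $a\mapsto\omega_a(I)$ is continuous on $\A$
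for the product topology.
\end{Lemma}

\begin{proof}
Let $b^j\to a$ in $\A$. Cylinders are open and closed, so it suffices to show
that any weak limit $\mu$ of a subsequence of $(\omega_{b^j})$ equals
$\omega_a$. Pass to that subsequence. For each $M>0$, the continuous functions
$\min(k_{b^j},M)$ converge uniformly on $\Sigma^2$ to $\min(k_a,M)$. Thus
\[
\iint\min(k_a,M)\,d\mu\,d\mu
\le\liminf_j\mathcal E_{b^j}(\omega_{b^j})
\le\liminf_j\mathcal E_{b^j}(\omega_a)=\mathcal E_a(\omega_a).
\]
The second inequality holds because $\omega_{b^j}$ minimizes
$\mathcal E_{b^j}$. The equality is dominated convergence, since
$k_{b^j}\le3Ck_a$ by (\ref{kernel}) and $\mathcal E_a(\omega_a)<\infty$. Letting
$M\to\infty$ gives $\mathcal E_a(\mu)\le\mathcal E_a(\omega_a)$, so
$\mu=\omega_a$ by uniqueness.
\end{proof}

Consider now the two open squares
\[
V=(-\tfrac r2,1+\tfrac r2)^2\ \subset\ U=(-r,1+r)^2,
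\]
and let $W$ be either of them. Call $u:W\to[0,\infty)$ \emph{$a$-admissible} if
it is continuous, vanishes on $\K_a$ and is harmonic on $W\setminus\K_a$. Such a
function is subharmonic, because the sub-mean inequality is trivial at points of
$\K_a$. Hence $\frac1{2\pi}\Delta u$ is a finite nonnegative measure on $\K_a$.
Let $\M_a(W)$ be the set of \emph{probability} measures obtained in this way.
Then $\omega_a\in\M_a(U)\subset\M_a(V)$.

\begin{Lemma}\label{split}
There is $c\in(0,1)$, depending only on $\oA$, such that for all $a\in\A$:
\begin{enumerate}
\item[\rm(i)] every $\mu\in\M_a(U)$ can be written $\mu=c\,\omega_a+(1-c)\nu$
with $\nu\in\M_a(V)$;
\item[\rm(ii)] if $\nu\in\M_a(V)$, $i\in\F_1$ and $\nu(i)>0$, then
$\nu^i\in\M_{\sigma a}(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The curve $\partial V$ is a compact subset of the domain $U\setminus Q$. By
Harnack's inequality there is $\kappa=\kappa(r)>1$ such that
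$h(z)\le\kappa h(z')$ for all $z,z'\in\partial V$ and all harmonic $h\ge0$ on
$U\setminus Q$. Put $c=\kappa^{-2}$.

Let $\mu=\frac1{2\pi}\Delta u$ with $u$ $a$-admissible on $U$. Let $t$ be the
maximum of $u/g_a$ on $\partial V$, attained at $z_0$. By the maximum principle
in $V\setminus\K_a$, the function $tg_a-u$ is nonnegative on $V$, so it is
$a$-admissible there. Hence $t\omega_a-\mu$ is a nonnegative measure, and
comparing total masses gives $t\ge1$. For $z\in\partial V$ we get
\[
u(z)\ge\kappa^{-1}u(z_0)\ge\kappa^{-1}g_a(z_0)\ge c\,g_a(z).
\]
By the maximum principle again, $v=(u-cg_a)/(1-c)$ is $a$-admissible on $V$.
Take $\nu=\frac1{2\pi}\Delta v$, which has mass $1$.

(ii) The similarity $f(z)=a_1z+(1-a_1)e_i$ maps $Q$ onto the $i$th square of the
first generation, and $f(\pi_{\sigma a}(x))=\pi_a(ix)$. The square $f(U)$
surrounds $f(Q)$ with a margin $a_1r<r/2$. So it lies in $V$, and it misses the
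other three squares, which are separated from $f(Q)$ by gaps of width
$1-2a_1\ge r$. If $\nu=\frac1{2\pi}\Delta v$ with $v$ $a$-admissible on $V$,
then $v\circ f$ is therefore $\sigma a$-admissible on $U$. In the plane, the
measure $\Delta(v\circ f)$ gives a Borel set $E\subset U$ the mass that
$\Delta v$ gives to $f(E)$. Hence
$\frac1{2\pi}\Delta(v\circ f)=\nu(i)\,\nu^i$, and we divide by $\nu(i)$.
\end{proof}

Applying (ii) repeatedly, we obtain
\begin{equation}\label{cond}
\omega_a^I\in\M_{\sigma^na}(U)\qquad
\text{for all $I\in\F_n$ with $\omega_a(I)>0$.}
\end{equation}

\section{Proof of the main result}

We need the following form of the law of large numbers (see \cite{HH}). It
follows from the convergence of $L^2$-bounded martingales and Kronecker's lemma.

\begin{Lemma}\label{lln}
Let $(\mathcal B_j)_{j\ge0}$ be a filtration and let $X_j$ be
$\mathcal B_{j+1}$-measurable, with $\sup_j\E X_j^2<\infty$. Then
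$\frac1n\sum_{j<n}\bigl(X_j-\E(X_j|\mathcal B_j)\bigr)\to0$ almost surely.
\end{Lemma}

For a probability measure $\mu$ on $\Sigma$, put
\[
H_p(\mu)=-\sum_{J\in\F_p}\mu(J)\log\mu(J)\ \in[0,p\log4].
\]
We use two elementary properties of entropy. The first is the chain rule
\begin{equation}\label{chain}
H_{n+p}(\mu)=H_n(\mu)+\sum_{I\in\F_n}\mu(I)H_p(\mu^I),
\end{equation}
where cylinders of measure zero are omitted. The second comes from the concavity
and the subadditivity of $t\mapsto-t\log t$:
\begin{equation}\label{mix}
0\le H_p\bigl(c\mu+(1-c)\nu\bigr)-cH_p(\mu)-(1-c)H_p(\nu)\le\log2 .
\end{equation}
The next lemma is the heart of the proof.

\begin{Lemma}\label{key}
Let $\beta=c^{-1}\log8$. For all $p\ge0$, $a\in\A$ and $\mu,\mu'\in\M_a(U)$,
\[
|H_p(\mu)-H_p(\mu')|\le\beta .
\]
\end{Lemma}

\begin{proof}
We argue by induction on $p$, for all $a$ at once. The case $p=0$ is trivial.
Assume the claim for $p$. By Lemma~\ref{split}(i), write
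\[
\mu=c\,\omega_a+(1-c)\nu,\qquad\mu'=c\,\omega_a+(1-c)\nu',\qquad
\nu,\nu'\in\M_a(V).
\]
By Lemma~\ref{split}(ii), the conditional measures $\nu^i$ and $(\nu')^i$,
$i\in\F_1$, all belong to $\M_{\sigma a}(U)$. Their entropies $H_p$ thus lie in
one interval of length $\beta$, and (\ref{chain}) with $n=1$ gives
\[
|H_{p+1}(\nu)-H_{p+1}(\nu')|\le\log4+\beta .
\]
Now apply (\ref{mix}) to $\mu$ and to $\mu'$ and subtract. The terms
$cH_{p+1}(\omega_a)$ cancel, and
\[
|H_{p+1}(\mu)-H_{p+1}(\mu')|\le\log2+(1-c)(\log4+\beta)
\le\log8+(1-c)\beta=\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p\ge1$ and $a\in\A$, put $h_p(a)=H_p(\omega_a)$ and
\[
S_n(a)=\frac1{np}\sum_{j<n}h_p(\sigma^{jp}a),\qquad
T_n(a)=\frac1{np}\sum_{k=1}^{np}\log\frac1{a_k},\qquad
d_p(a)=\liminf_{n\to\infty}\frac{S_n(a)}{T_n(a)} .
\]
Note that $0\le S_n\le\log4$ and $T_n\ge\log2$. We show that $d_p(a)$
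approximates $\dim\omega_a$ uniformly in $a$, and then that $d_p$ is uniformly
continuous.

On the probability space $(\Sigma,\omega_a)$, let $\mathcal B_j$ be generated by
$\F_{jp}$, and let
\[
X_j(x)=-\log\frac{\omega_a(I_{(j+1)p}(x))}{\omega_a(I_{jp}(x))},\qquad j\ge0,
\]
which is defined almost everywhere. On a cylinder $I\in\F_{jp}$ of positive
measure we have $\E(X_j|\mathcal B_j)=H_p(\omega_a^I)$. By (\ref{cond}) and
Lemma~\ref{key},
\begin{equation}\label{expect}
\bigl|\E(X_j|\mathcal B_j)-h_p(\sigma^{jp}a)\bigr|\le\beta .
\end{equation}
Also $\E(X_j^2|\mathcal B_j)\le4^p$, because $t\log^2t\le1$ on $[0,1]$. The sum
$\sum_{j<n}X_j(x)$ equals $-\log\omega_a(I_{np}(x))$, so Lemma~\ref{lln} yields
\[
\limsup_{n\to\infty}
\Bigl|-\frac{\log\omega_a(I_{np}(x))}{np}-S_n(a)\Bigr|\le\frac\beta p
\qquad\omega_a\text{-almost everywhere.}
\]
Divide by $T_n(a)=-\frac1{np}\log\ell_{np}$. By (\ref{local}), the lower local
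dimension of $\omega_a$ is almost everywhere within $\beta/(p\log2)$ of the
number $d_p(a)$. The same is then true of $\dim_*\omega_a$ and $\dim^*\omega_a$.
As $p$ is arbitrary, $\omega_a$ is exact, and
\begin{equation}\label{approx}
|\dim\omega_a-d_p(a)|\le\frac{\beta}{p\log2}\qquad(a\in\A,\ p\ge1).
\end{equation}

Since $S_n/T_n\le2$ and $T_n\ge\log 2$, for all $a,a'\in\A$ we have
\[
\Bigl|\frac{S_n(a)}{T_n(a)}-\frac{S_n(a')}{T_n(a')}\Bigr|
\le\frac{|S_n(a)-S_n(a')|+2|T_n(a)-T_n(a')|}{\log2}.
\]
Together with (\ref{approx}), this gives
\begin{equation}\label{final}
|\dim\omega_a-\dim\omega_{a'}|\le\frac1{\log2}\Bigl(\frac{2\beta}p+
\limsup_{n\to\infty}\bigl(|S_n(a)-S_n(a')|+2|T_n(a)-T_n(a')|\bigr)\Bigr).
\end{equation}

Given $\epsilon>0$, put $\eta=\epsilon/10$ and fix $p\ge\beta/\eta$. The
topology of the compact space $\A$ is defined by the metric
\[
\rho(b,b')=\sum_{k\ge1}2^{-k}|b_k-b_k'| .
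\]
By Lemma~\ref{weak}, $h_p$ is continuous for $\rho$, hence uniformly continuous.
Choose $\delta\in(0,\uA\eta)$ such that $\rho(b,b')\le\delta$ implies
$|h_p(b)-h_p(b')|\le\eta$. This $\delta$ depends only on $\epsilon$, $\uA$ and
$\oA$.

If $|a_k-a_k'|<\delta$ for all $k$, then $\rho(\sigma^ma,\sigma^ma')\le\delta$
for all $m$. So for every $n$ we have $|S_n(a)-S_n(a')|\le\eta$ and
$|T_n(a)-T_n(a')|\le\delta/\uA\le\eta$. By (\ref{final}),
\[
|\dim\omega_a-\dim\omega_{a'}|\le\frac{5\eta}{\log2}<\epsilon .\qedhere
\]
\end{proof}

\section{Consequences and remarks}

The argument also gives the entropy formula of \cite{Ba06,BH}. Taking
expectations in (\ref{expect}) and summing over $j<n$, we get
$|H_{np}(\omega_a)-npS_n(a)|\le n\beta$. Moreover $H_m(\omega_a)$ changes by at
most $\log4$ when $m$ increases by $1$. Letting $p\to\infty$ in (\ref{approx})
therefore gives
\[
\dim\omega_a=\liminf_{n\to\infty}\frac{H_n(\omega_a)}{-\log(a_1\cdots a_n)} .
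\]

Since Lemma~\ref{weak} concerns the product topology, the two sequences need
only be close on average.

\begin{Corollary}
Theorem \ref{main} remains true if its hypothesis on $a,a'$ is replaced by
\[
\theta:=\limsup_{N\to\infty}\frac1N\sum_{k=1}^N|a_k-a_k'|<\delta .
\]
In particular, $\dim\omega_a=\dim\omega_{a'}$ when $\theta=0$.
\end{Corollary}

\begin{proof}
Take $\eta$ and $p$ as above. As $h_p$ is bounded and uniformly continuous,
there is $M=M(\epsilon,\uA,\oA)$ with
$|h_p(b)-h_p(b')|\le\eta+M\rho(b,b')$ for all $b,b'\in\A$. By Fatou's lemma,
applied to the series defining $\rho$,
\[
\limsup_{N\to\infty}\frac1N\sum_{m<N}\rho(\sigma^ma,\sigma^ma')\le\theta .
\]
The upper limit in (\ref{final}) is thus at most $\eta+(M+2/\uA)\theta$. This is
at most $3\eta$ if $\theta<\delta:=2\eta/(M+2/\uA)$, and we conclude as before.
\end{proof}

Finally, our $\delta$ comes from compactness and is not explicit. A remark in
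\cite{Ba06} announces, with the proof omitted, that $a\mapsto\dim\omega_a$ is
even Lipschitz. That refinement is not part of Theorem~\ref{main}, and we do not
prove it here.

\begin{thebibliography}{99}

\bibitem{Ba96} A.~Batakis, \emph{Harmonic measure of some Cantor type sets},
Ann. Acad. Sci. Fenn. Math. 21 (1996), 255--270.

\bibitem{Ba00} A.~Batakis, \emph{A continuity property of the dimension of the
harmonic measure of Cantor sets under perturbations}, Ann. Inst. H. Poincar\'e
Probab. Statist. 36 (2000), 87--107.

\bibitem{Ba06} A.~Batakis, \emph{Dimension of the harmonic measure of
non-homogeneous Cantor sets}, Ann. Inst. Fourier 56 (2006), 1617--1631;
arXiv:math/0305330.

\bibitem{BH} A.~Batakis and G.~Havard, \emph{Dimensions of harmonic measures on
non-autonomous Cantor sets}, arXiv:2409.08019.

\bibitem{BZ} A.~Batakis and A.~Zdunik, \emph{Hausdorff and harmonic measures on
non-homogeneous Cantor sets}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 279--303;
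arXiv:1303.4373.

\bibitem{Ca} L.~Carleson, \emph{On the support of harmonic measure for sets of
Cantor type}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 113--123.

\bibitem{Fa} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{HH} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its
Application}, Academic Press, 1980.

\bibitem{MV} N.~Makarov and A.~Volberg, \emph{On the harmonic measure of
discontinuous fractals}, LOMI preprint E-6-86, Leningrad, 1986.

\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{Ts} M.~Tsuji, \emph{Potential Theory in Modern Function Theory},
Maruzen, 1959.

\end{thebibliography}

\end{document}
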